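\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\newtheorem*{thmmain}{Theorem~\ref{thm:main}}
\newtheorem*{corA}{Corollary~\ref{cor:amalgam}}
\newtheorem*{corB}{Corollary~\ref{cor:hierarchy}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[One-relator groups that are not amalgams]{Hyperbolic one-relator groups that are not amalgamated products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all actions on trees for an explicit family of two-generator one-relator groups. These groups are word-hyperbolic and free-by-cyclic, with fibers of every rank at least three, and in each action the fiber has a fixed point. Hence they are not amalgamated free products. This shows that the exceptions in Wall's problem on one-relator amalgams are not confined to solvable groups. It also shows that a hyperbolic free-by-cyclic group need not split over any quasiconvex subgroup.
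\end{abstract}

\maketitle

\section{Introduction}

Every one-relator group on two or more generators is an HNN extension. It is much harder to tell when such a group is an amalgamated free product, and Wall \cite{wall} asked for which one-relator groups this happens.

Baumslag and Shalen \cite{bs} found an amalgam decomposition whenever there are at least three generators, and Benyash-Krivets \cite{bk} did so for two-generator groups with torsion. The torsion-free two-generator case is recorded as open by Linton and Nyberg-Brodda \cite{lnb}. It includes many knot groups, which are amalgams by a theorem of Culler and Shalen \cite{cs84}. The exceptions pointed out in \cite{lnb} are the solvable Baumslag--Solitar groups, which are too small to be proper amalgams because they contain no free group of rank two. Is that the only obstruction? We prove that it is not.

\begin{corA}
For each $n\geq 3$ there are infinitely many word-hyperbolic two-generator one-relator groups of the form $F_n\rtimes\Z$ that are not nontrivial amalgamated free products.
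\end{corA}

We know of no earlier non-solvable example. We do not obtain a characterization of all one-relator amalgams, and in that generality Wall's problem remains open. The recent preprint \cite{amalg} treats the related question of what the factors can be when a decomposition exists.

The same groups answer a question about hierarchies. By Hagen and Wise \cite{hw}, Agol \cite{agolvh} and Wise \cite{wise}, a hyperbolic free-by-cyclic group has a finite index subgroup with a quasiconvex hierarchy. One may ask whether the finite index subgroup is needed. It is needed even for the first step.

\begin{corB}
For each $n\geq 3$ there are infinitely many word-hyperbolic groups $F_n\rtimes\Z$ with no nontrivial splitting over a quasiconvex subgroup.
\end{corB}

No group $F_n\rtimes\Z$ with $n=1$ or $2$ is hyperbolic, so all possible ranks occur. Both statements are deduced from one theorem. Write $a_i=t^iat^{-i}$ and let
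\[
G_{n,N}=\bigl\langle\, a,t \bigm| a_n=a_0\,(a_1a_2^{-1})^N(a_1a_2)^Na_1\,\bigr\rangle .
\]

\begin{thmmain}
Let $n\geq 3$ and $N\geq 80n$. Whenever $G_{n,N}$ acts by isometries on an $\R$--tree, the normal closure of $a$ fixes a point.
\end{thmmain}

There is no hypothesis on stabilizers. For comparison, Brinkmann \cite{brsplit} described the splittings of free-by-cyclic groups over $\Z$. For once-punctured torus bundles, the essential surfaces were listed by Floyd and Hatcher \cite{fh} and by Culler, Jaco and Rubinstein \cite{cjr}, and when the monodromy is hyperbolic there is always one besides the fiber. In Corollary~\ref{cor:characters} we also show that $G_{n,N}$ has only finitely many irreducible characters in $\SL_2(\C)$, so the curve of characters used in \cite{cs84} has no counterpart here.

\subsection{Outline of Theorem~\ref{thm:main}}
Long Dehn twists are a familiar way of removing essential surfaces from a $3$-manifold; see for instance Agol \cite{agolsmall}. The long powers in our relator imitate them. In the $3$-manifold setting one appeals to Hatcher's theorem on boundary curves \cite{hatcher}. That tool is not available here, and we work directly in the tree.

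The relator gives two expressions for one element, namely $a_0^{-1}a_n$ and a long word $W$ in $a_1$ and $a_2$. In Section~\ref{sec:groups} we check that the group is free-by-cyclic and hyperbolic. In Section~\ref{sec:word} we show that $W$ moves points a long way unless $a_1$ and $a_2$ have a common fixed point. Since $a_0^{-1}a_n$ must then do the same, $t$ has a long translation length, and the axis of $W$ follows the axis of $t$ for a long distance. In Section~\ref{sec:general} we use each of the two expressions to find where these axes separate, and the answers disagree. The corollaries are proved in Section~\ref{sec:applications}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $T$ is an $\R$--tree with metric $d$, and subtrees are closed and nonempty. Two disjoint subtrees are joined by a unique segment that meets each of them in one point, called their \emph{bridge}.

\subsection{Isometries of trees}
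An isometry $g$ of $T$ has a \emph{translation length} $\|g\|=\min_x d(x,gx)$, and the minimum is attained on a subtree $C_g$. If $\|g\|=0$, then $g$ is \emph{elliptic} and $C_g$ is its fixed set. Otherwise $g$ is \emph{hyperbolic} and $C_g$ is a line, its \emph{axis}, which is also the axis of every nonzero power of $g$. The following facts are standard; see \cite[\S\S1--2]{cm} or \cite[Chapter~3]{chiswell}.

\begin{lemma}\label{lem:standard}
Let $g$ and $h$ be isometries of $T$.
\begin{enumerate}
\item The segment $[x,gx]$ runs from $x$ to the nearest point of $C_g$, follows $C_g$ for distance $\|g\|$, and then leaves $C_g$. In particular
\[ d(x,gx)=\|g\|+2d(x,C_g). \]
\item Suppose $C_g$ and $C_h$ are disjoint, with bridge $[p,q]$ where $p\in C_g$ and $q\in C_h$. Then $\|gh\|=\|g\|+\|h\|+2d(p,q)$. The axis of $gh$, oriented in the direction of translation, passes in order through
\[ h^{-1}p,\quad h^{-1}q,\quad q,\quad p,\quad gp,\quad gq. \]
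\item Suppose $g$ and $h$ are hyperbolic and their axes meet. Then one of $gh$ and $gh^{-1}$ has translation length $\|g\|+\|h\|$. If moreover $\|g\|=\|h\|$ and the axes share a segment of this length, then the other is elliptic.
\item Suppose $g$ and $h$ are hyperbolic. If $C_g\cap C_h$ is empty or has length less than $\min(\|g\|,\|h\|)$, then $g$ and $h$ freely generate a free group that acts freely on $T$. If $C_g\cap C_h$ has length at least $\|g\|+\|h\|$, then the commutator of $g$ and $h$ is elliptic.
\end{enumerate}
\end{lemma}

We record three consequences of (1). First, the sublevel sets of $x\mapsto d(x,gx)$ are connected, so
\begin{equation}\label{eq:convex}
d(x,gx)\leq d(p,gp)\qquad\text{for all } k\in\Z \text{ and } x\in[p,g^kp].
\end{equation}
Second,
\begin{equation}\label{eq:elliptic}
d(x,g^kx)\leq 2d(x,C_g)=d(x,gx)\qquad\text{if $g$ is elliptic.}
\end{equation}
Third, suppose $g$ carries a nondegenerate subsegment of a segment $I$ onto another by a nonzero translation along $I$. Then $g$ is hyperbolic and both subsegments lie on its axis.

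\subsection{Translates of a subtree}

\begin{lemma}\label{lem:translates}
Let $C$ be a subtree, let $t$ be an isometry, and let $n\geq1$. Put $\tau=\|t\|$ and $\delta=d(C,tC)$. Then one of the following holds.
\begin{itemize}
\item[(a)] Some point is within $n\delta/2$ of each of $C,tC,\dots,t^nC$.
\item[(b)] The isometry $t$ is hyperbolic, and $C\cap C_t$ is a compact interval of length $\lambda$ with $0\leq\lambda<n\tau$. Moreover $\delta=\max(0,\tau-\lambda)$, and some point is within $(n\tau-\lambda)/2$ of each of $C,tC,\dots,t^nC$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose $C$ misses $C_t$. Let $[q,p]$ be the bridge, with $q\in C$ and $p\in C_t$, and let $h>0$ be its length. By Lemma~\ref{lem:standard}(1), $[q,tq]$ begins with $[q,p]$ and ends with $t[p,q]$. It is therefore the bridge from $C$ to $tC$, and $\delta=2h+\tau$. The midpoint of $[p,t^np]$ is within $h+n\tau/2\leq n\delta/2$ of $t^iC$ for $0\leq i\leq n$. So (a) holds.

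Suppose $C$ meets $C_t$. If $t$ is elliptic, or if $t$ is hyperbolic and $C\cap C_t$ has length at least $n\tau$, then $C,\dots,t^nC$ have a common point and (a) holds. Otherwise identify $C_t$ with $\R$ so that $t$ adds $\tau$ and $C\cap C_t=[0,\lambda]$. Then $t^iC\cap C_t=[i\tau,i\tau+\lambda]$. This gives the formula for $\delta$, and the midpoint of $[\lambda,n\tau]$ is the point required in (b).
\end{proof}

\section{The groups}\label{sec:groups}

Fix $n\geq3$ and $N\geq1$, and write $G=G_{n,N}$. We use the abbreviations
\[
b=a_1,\qquad c=a_2,\qquad u=cb,\qquad v=bc^{-1},
\]
and
\[
W=(bc^{-1})^N(bc)^Nb=v^Nb\,u^N .
\]
The defining relation is then
\begin{equation}\label{eq:relation}
W=a_0^{-1}a_n .
\end{equation}

Let $F$ be the free group on $a_0,\dots,a_{n-1}$. Define $\phi\colon F\to F$ by $\phi(a_i)=a_{i+1}$ for $i\leq n-2$ and $\phi(a_{n-1})=a_0W$. Since $W$ is a word in $a_1,\dots,a_{n-1}$, the map $\phi$ is an automorphism. Eliminating $a_1,\dots,a_{n-1}$ from the usual presentation of $F\rtimes_\phi\Z$ yields the presentation of $G$. Thus
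\[ G=F\rtimes_\phi\langle t\rangle, \]
and the \emph{fiber} $F$ is the normal closure of $a$.

\begin{prop}\label{prop:hyperbolic}
The group $G$ is word-hyperbolic, and $H_1(G;\Z)\cong\Z\oplus\Z/(2N+1)$.
\end{prop}

\begin{proof}
The exponent sums of $b$ and $c$ in $W$ are $2N+1$ and $0$. This gives $H_1(G;\Z)$. It also shows that $\phi$ acts on $H_1(F;\Z)$ with characteristic polynomial
\[ x^n-(2N+1)x-1. \]

We now use a homological criterion that goes back to Gersten and Stallings \cite{gs}. By Rouch\'e's theorem the polynomial has one root inside the unit circle and $n-1$ roots outside. The same is then true of the characteristic polynomial of $\phi^k$ for each $k\geq1$. A nonconstant monic integral factor of this polynomial has constant term $\pm1$, so it has a root inside the circle. Hence the polynomial is irreducible. It follows that no $\phi^k$ preserves the conjugacy class of a proper nontrivial free factor; that is, $\phi$ is fully irreducible.

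Suppose some $\phi^k$ preserves a nontrivial conjugacy class. By Bestvina and Handel \cite[Theorem~4.1]{bh}, a fully irreducible outer automorphism with this property is induced by a homeomorphism of a compact surface with one boundary component. If the surface is orientable, then its intersection form is nondegenerate and is preserved up to sign. So there are as many eigenvalues inside the unit circle as outside, which is false for $n\geq3$. If the surface is non-orientable, then its boundary is nonzero in $H_1(F;\Q)$ and is an eigenvector with eigenvalue $\pm1$. This is also false.

So no power of $\phi$ preserves a nontrivial conjugacy class. The mapping torus of such an automorphism is hyperbolic \cite{bf,brhyp}.
\end{proof}

\section{The twisting word}\label{sec:word}

In this section $b$ and $c$ are any two isometries of $T$ with the same translation length. Put
\[
\ell=\|b\|=\|c\|,\qquad \delta=d(C_b,C_c),\qquad E=\ell+\delta .
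\]
Thus $E=0$ exactly when $b$ and $c$ have a common fixed point. When $E>0$, one of $bc$ and $bc^{-1}$ may still be elliptic, and this is why $W$ contains long powers of both.

\begin{prop}\label{prop:displacement}
Let $x\in T$ and $D=\max\bigl(d(x,bx),d(x,cx)\bigr)$. Then
\[ d(x,Wx)\geq 2NE-13D. \]
\end{prop}

\begin{proof}
We may assume $E>0$. Let $w=bc$ and $V=v^Nw^N$. Since $W=Vb$, it is enough to prove that $d(x,Vx)\geq 2NE-12D$. Each of $v$ and $w$ moves $x$ by at most $2D$.

\medskip
\noindent{\em Case 1. $\ell=0$.}
Let $[p,q]$ be the bridge from $C_b$ to $C_c$, which has length $\delta>0$. The only point of the bridge fixed by $b^{\pm1}$ is $p$, so $b^{\pm1}[p,q]$ meets $[p,q]$ only in $p$. Likewise $c^{\pm1}[p,q]$ meets $[p,q]$ only in $q$.

Write $V=g_1g_2\cdots g_{4N}$, where the $g_i$ are alternately $b$ and $c^{\pm1}$. The segments
\[ g_1[p,q],\quad g_1g_2[q,p],\quad g_1g_2g_3[p,q],\quad\dots,\quad V[q,p] \]
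form a path from $p$ to $Vp$ without backtracking. Hence $d(p,Vp)=4N\delta$. The shortest path from $x$ to one of $C_b$ and $C_c$ contains $p$, so $d(x,p)\leq D/2$. Therefore $d(x,Vx)\geq 4N\delta-D$.

\medskip
\noindent{\em Case 2. $\ell>0$, and $C_b\cap C_c$ contains a segment of length $\ell$.}
Here $E=\ell$. By Lemma~\ref{lem:standard}(3), one of $v$ and $w$ has translation length $2\ell$ and the other is elliptic. The $N$th power of the first moves $x$ by at least $2N\ell$. By \eqref{eq:elliptic}, the $N$th power of the second moves $x$ by at most $2D$. Therefore $d(x,Vx)\geq 2N\ell-2D$.

\medskip
\noindent{\em Case 3. $\ell>0$, and $C_b\cap C_c$ is empty or has length less than $\ell$.}
By Lemma~\ref{lem:standard}(4), $\langle b,c\rangle$ is free on $b$ and $c$ and acts freely. So $v$, $w$ and their commutator are all hyperbolic. By the same lemma, $C_v\cap C_w$ is empty or has length less than $\|v\|+\|w\|\leq4D$.

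Apart from an initial and a terminal piece, each of length at most $D$, the segment $[x,v^{-N}x]$ lies on $C_v$. The same holds for $[x,w^Nx]$ and $C_w$. Consequently these two segments overlap in length at most $6D$, and
\[
d(x,Vx)=d(v^{-N}x,w^Nx)\geq N\|v\|+N\|w\|-12D .
\]
By Lemma~\ref{lem:standard}(2) and (3), one of $\|v\|$ and $\|w\|$ equals $2E$.
\end{proof}

\section{The general action}\label{sec:general}

\begin{thm}\label{thm:main}
Let $n\geq 3$ and $N\geq 80n$. Whenever $G_{n,N}$ acts by isometries on an $\R$--tree, the normal closure of $a$ fixes a point.
\end{thm}

For the rest of this section, assume that $G=G_{n,N}$ acts on $T$ and that $F$ has no fixed point. We will reach a contradiction. Write
\[
C_i=C_{a_i}=t^iC_0,\qquad A=C_t,\qquad \tau=\|t\|,
\]
and
\[
\ell=\|a\|,\qquad \delta=d(C_0,C_1)=d(C_1,C_2),\qquad E=\ell+\delta .
\]
Since $b=a_1$ and $c=a_2$ are conjugate, Section~\ref{sec:word} applies to them, with these values of $\ell$, $\delta$ and $E$.

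\subsection{The position of the axes}

\begin{lemma}\label{lem:position}
We have $E>0$. Alternative {\rm(b)} of Lemma~\ref{lem:translates} holds for $C_0$ and $t$, and
\begin{equation}\label{eq:long}
n\tau-\lambda\geq 10nE .
\end{equation}
In particular $\tau\geq10E$.
\end{lemma}

\begin{proof}
Suppose $E=0$. Then $b$ and $c$ have a common fixed point, so $W$ is elliptic. Alternative (a) would give a point fixed by $a_0,\dots,a_n$, contrary to our assumption. Alternative (b) would make $C_0$ and $C_n$ disjoint, and then $W=a_0^{-1}a_n$ would be hyperbolic by Lemma~\ref{lem:standard}(2). Hence $E>0$.

Now let $x$ be a point within $K$ of each of $C_0,\dots,C_n$. Each of $a_0,\dots,a_n$ moves $x$ by at most $\ell+2K$. By \eqref{eq:relation}, $d(x,Wx)\leq 2(\ell+2K)$. Proposition~\ref{prop:displacement} then gives
\[ 2NE\leq 15(\ell+2K). \]
Under alternative (a) we may take $2K=n\delta$. This gives $2N\leq15n$, which is false. So (b) holds, and we may take $2K=n\tau-\lambda$. Thus
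\[
n\tau-\lambda\geq\frac{2N-15}{15}\,E\geq\frac{160n-15}{15}\,E\geq 10nE. \qedhere
\]
\end{proof}

Identify the line $A$ with $\R$ so that $t$ adds $\tau$ and
\[ J_i:=C_i\cap A=[i\tau,\,i\tau+\lambda]. \]
The words \emph{left} and \emph{right} refer to this identification. The distance from a point of $A$ to $C_i$ is its distance to $J_i$, and $\delta=\max(0,\tau-\lambda)$.

The bridge from $C_0$ to $C_n$ is $[\lambda,n\tau]$. By \eqref{eq:relation} and Lemma~\ref{lem:standard}(2), the axis of $W$ contains $[\lambda,n\tau]$, the element $W$ translates along it to the left, and
\begin{equation}\label{eq:lengthW}
\|W\|=2(n\tau-\lambda)+2\ell\geq 20nE .
\end{equation}

The next two lemmas compare this with the expression $W=v^Nb\,u^N$. They contradict each other.

\subsection{Short overlaps}

\begin{lemma}\label{lem:short}
We have $\lambda>\tau+4\ell$.
\end{lemma}

\begin{proof}
Suppose $\lambda\leq\tau+4\ell$. Consider the three points
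\[ p=\tau+\lambda,\qquad y=2\tau-2E,\qquad z=p+2E \]
of $A$. Since $\tau\geq10E$, $n\geq3$ and $-\delta\leq\lambda-\tau\leq4\ell$, we have
\[
\lambda\leq y<p<z\leq n\tau,\qquad p-y\leq6E,\qquad y\in J_1,\qquad z\in J_2 .
\]

The point $p$ lies in $C_1$ and has distance $\delta$ from $C_2$. Hence $u$ and $v$ each move $p$ by at most $2\ell+2\delta=2E$. On the other hand $d(y,C_2)=2E$ and $d(z,C_1)=2E$, so
\begin{align*}
d(y,vy)&\geq d(y,cy)-d(y,by)=4E,\\
d(z,uz)&\geq d(z,bz)-d(z,cz)=4E .
\end{align*}
By \eqref{eq:convex},
\begin{equation}\label{eq:notin}
y\notin[p,v^Np]\qquad\text{and}\qquad z\notin[u^{-N}p,p].
\end{equation}

The points $y$, $p$ and $z$ lie on the axis of $W$. By \eqref{eq:lengthW} and the direction of translation, $[p,Wp]$ contains both $y$ and $Wz$. Since $W=v^Nb\,u^N$, the segment $[p,Wp]$ is covered by the three segments
\[ [p,v^Np],\qquad v^N[p,bp],\qquad W[u^{-N}p,p]. \]
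By \eqref{eq:notin}, the first meets $[p,Wp]$ within $[p,y]$, and the third meets it within $[Wz,Wp]$. The second has length $\ell$. Therefore
\[ \|W\|\leq 6E+\ell+2E\leq9E, \]
contrary to \eqref{eq:lengthW}.
\end{proof}

\subsection{Long overlaps}

\begin{lemma}\label{lem:long}
We have $\lambda\leq\tau+4\ell$.
\end{lemma}

\begin{proof}
Suppose $\lambda>\tau+4\ell$. Then $\delta=0$, so $\ell=E>0$ and $\tau\geq10\ell$. Each $C_i$ is a line that branches away from $A$ at both ends of $J_i$. As $t$ preserves the orientation of $A$, there is a single sign $\epsilon=\pm1$ such that, for every $i$,
\[ a_i(s)=s+\epsilon\ell\qquad\text{whenever } s \text{ and } s+\epsilon\ell \text{ lie in } J_i . \]

Let $r=\tau+\lambda$ and $I=J_1\cap J_2=[2\tau,r]$. This interval has length more than $4\ell$. Both $u=cb$ and $bc$ act as $s\mapsto s+2\epsilon\ell$ wherever $s$ and $s+2\epsilon\ell$ lie in $I$. Hence the axes of $u$ and $bc$ both contain $I$.

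The intervals $(\lambda,n\tau)$ and $(2\tau+2\ell,\,r-2\ell)$ are nonempty. They meet, because $\tau>2\ell$ and $n\geq3$. Choose $x$ in their intersection. Then $x$ lies on the axis of $W$ and is fixed by $v=bc^{-1}$. We examine the axis of $W$ on each side of $x$.

\medskip
\noindent{\em The backward direction.}
Since $v$ fixes $x$, we have $W^{-1}x=u^{-N}b^{-1}x$. This is the point of $C_u$ at distance $(2N+1)\ell$ from $x$ in the direction $-\epsilon$. But $W^{-1}$ moves $x$ to the right. Therefore $\epsilon=-1$.

The axis of $u$ contains $r-\ell$ and $u^{-1}(r-\ell)=b^{-1}(r)$. The latter point lies on $C_1$ beyond the right end $r$ of $J_1$. So $C_u$, followed to the right, leaves $A$ at $r$.

Now apply Lemma~\ref{lem:standard}(2) to $W=a_0^{-1}a_n$. Followed to the right, the axis of $W$ passes through $n\tau$, then through $a_n^{-1}(n\tau)=n\tau+\ell$, and then along $a_n^{-1}[\lambda,n\tau]$. This last segment meets $C_n$ only at $n\tau+\ell$, which is an interior point of $J_n$. So the axis of $W$ leaves $A$ at $n\tau+\ell$. By \eqref{eq:lengthW}, $[x,W^{-1}x]$ is long enough to pass this point.

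The segment $[x,W^{-1}x]$ lies on both axes. Hence $r=n\tau+\ell$, and so
\begin{equation}\label{eq:lambda}
\lambda=(n-1)\tau+\ell>2\tau .
\end{equation}

\medskip
\noindent{\em The forward direction.}
By Lemma~\ref{lem:standard}(2), the axis of $W$, followed to the left, passes through $\lambda$ and then through $a_0^{-1}(\lambda)$. Since $\epsilon=-1$, the latter point lies on $C_0$ beyond the right end $\lambda$ of $J_0$. So the axis of $W$ leaves $A$ at $\lambda$. By \eqref{eq:lengthW}, $[x,Wx]$ is long enough to pass this point.

On the other hand, $v$ fixes $x$, so
\[ [x,Wx]=v^N[x,x'],\qquad\text{where } x'=(bc)^Nb\,x . \]
The point $x'$ lies on the axis of $bc$, to the left of $x$, and $d(x,x')=\|W\|>x-\lambda$. That axis contains $[2\tau,x]$. By \eqref{eq:lambda}, $[x,x']$ therefore follows $A$ to some point $s$ with $2\tau<s<\lambda$.

With $\epsilon=-1$, the element $v=bc^{-1}$ fixes $[2\tau,r-\ell]$ pointwise, and this interval contains $[s,x]$. So $[x,Wx]$ also contains $[s,x]$ and does not leave $A$ at $\lambda$. This is a contradiction.
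\end{proof}

Lemmas~\ref{lem:short} and~\ref{lem:long} cannot both hold. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Applications}\label{sec:applications}

In this section $n\geq3$, $N\geq80n$ and $G=G_{n,N}$. By Proposition~\ref{prop:hyperbolic}, for fixed $n$ these groups are hyperbolic and pairwise non-isomorphic.

\begin{lemma}\label{lem:line}
Suppose $G$ acts on an $\R$--tree without a fixed point. Then there is a $G$--invariant line that is fixed pointwise by $F$ and along which $t$ translates nontrivially. In particular, the elliptic elements of $G$ are exactly the elements of $F$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:main}, the fixed set of $F$ is a subtree. It is $G$--invariant because $F$ is normal. The element $t$ has no fixed point in this subtree, since $F$ and $t$ generate $G$. So $t$ has an axis there, and this is the required line.
\end{proof}

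\subsection{Amalgams}

\begin{cor}\label{cor:amalgam}
For each $n\geq 3$ there are infinitely many word-hyperbolic two-generator one-relator groups of the form $F_n\rtimes\Z$ that are not nontrivial amalgamated free products.
\end{cor}

\begin{proof}
Suppose $G=P*_RQ$ with $P\neq R\neq Q$. Then $G$ acts on the Bass--Serre tree without a fixed point, and $P$ and $Q$ each fix a vertex \cite{serre}. By Lemma~\ref{lem:line}, both lie in $F$. This is impossible, since they generate $G$.
\end{proof}

The action of the monodromy on homology does not detect this property.

\begin{example}
Let $G'=\langle a,t\mid a_n=a_0a_1^{2N+1}\rangle$. This is again a group $F_n\rtimes\Z$, and its monodromy acts on $H_1(F_n;\Z)$ by the same matrix as $\phi$. The proof of Proposition~\ref{prop:hyperbolic} shows that $G'$ is hyperbolic. Adding the relation $a^{2N+1}=1$ maps $G'$ onto
\[ \bigl(\Z/(2N+1)\times\langle t^n\rangle\bigr)*_{\langle t^n\rangle}\langle t\rangle . \]
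Taking preimages of the factors expresses $G'$ as a nontrivial amalgam.
\end{example}

\subsection{Quasiconvex splittings}

\begin{cor}\label{cor:hierarchy}
For each $n\geq 3$ there are infinitely many word-hyperbolic groups $F_n\rtimes\Z$ with no nontrivial splitting over a quasiconvex subgroup.
\end{cor}

\begin{proof}
Consider a nontrivial splitting of $G$ as an amalgam or an HNN extension. The Bass--Serre tree has one orbit of edges and no fixed point, so it equals the line of Lemma~\ref{lem:line}. The edge group is therefore $F$. An infinite normal subgroup of infinite index in a hyperbolic group is not quasiconvex.
\end{proof}

Since $F$ is infinite and fixes a line, Lemma~\ref{lem:line} also shows that every acylindrical action of $G$ on a tree has a fixed point.

\subsection{Characters}

\begin{cor}\label{cor:characters}
The group $G$ has only finitely many conjugacy classes of irreducible representations in $\SL_2(\C)$.
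\end{cor}

\begin{proof}
An irreducible representation $\rho$ is determined up to conjugacy by its character. We first check that the restriction of this character to $F$ leaves at most two possibilities for it.

If $\rho|_F$ is irreducible, then it determines $\rho(t)$ up to sign by Schur's lemma. If $\rho|_F$ is reducible, then $\rho(t)$ permutes the $\rho(F)$--invariant lines and fixes none of them. There cannot be three such lines, for then $\rho(F)$ would be scalar and $\rho(G)$ abelian. So there are two, and $\rho(t)$ interchanges them. It follows that $\rho(t)^2=-1$ and that $\tr\rho(ft^k)=0$ for $f\in F$ and $k$ odd. In this case the restriction determines the character.

Suppose there are infinitely many irreducible characters. Then there is an irreducible algebraic curve $Y$ of irreducible representations on which the character is not constant. We use the construction of Culler and Shalen \cite{cs83}. Each point of the smooth projective model of $Y$ gives a discrete valuation on $\C(Y)$, and so an action of $G$ on the Bruhat--Tits tree of $\SL_2(\C(Y))$. By Theorem~\ref{thm:main}, $F$ fixes a point of this tree, so the trace of each element of $F$ lies in the valuation ring. These traces thus have no poles and are constant on $Y$. By the first part of the proof, at most two characters occur on $Y$. This contradicts the choice of $Y$.
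\end{proof}

\end{document}
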